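# A short proof that pointwise convergence is minimal on monoids of elementary embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** De la Nuez González, Ghadernezhad, Marimon and Pinsker proved that pointwise convergence is a minimal Hausdorff semigroup topology on the monoid of elementary embeddings of a countable saturated structure whose algebraic closure is locally finite and modular. We give a short proof from compactness and Neumann's lemma. The same argument proves minimality for every ω-categorical structure, without modularity. An example shows that local finiteness alone is not enough.

## 1. Introduction

Let $M$ be a countably infinite saturated structure, $G$ its automorphism group, and $S$ its monoid of elementary self-embeddings. Let $\tau_{\rm pw}$ be the topology of pointwise convergence on $S$. A *semigroup topology* is one in which multiplication is jointly continuous.

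For finite $A\subseteq M$, let $G_A$ be the pointwise stabiliser of $A$, and let $\operatorname{acl}(A)$ be the union of the finite $G_A$-orbits. A subset of $M$ is *closed* if it contains $\operatorname{acl}(A)$ for each of its finite subsets $A$. Write $\mathcal F$ for the family of finite closed sets. Algebraic closure is *locally finite* if $\operatorname{acl}(A)$ is finite for every finite $A$. It is then called *modular* if
$$\operatorname{acl}(X\cup C)\cap Y=\operatorname{acl}\big(X\cup(C\cap Y)\big)\qquad\text{for all }X,Y,C\in\mathcal F\text{ with }X\subseteq Y.$$

**Theorem 1.** *Let $M$ be a countable saturated structure with locally finite algebraic closure. Suppose that*

- *(a) algebraic closure is modular, or*
- *(b) $M$ is ω-categorical.*

*Then every Hausdorff semigroup topology $\tau\subseteq\tau_{\rm pw}$ on $S$ equals $\tau_{\rm pw}$.*

In case (b), saturation and local finiteness are automatic.

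**Previous results.** Building on work of Elliott et al. [2, 3], Pinsker and Schindler [6] treated ω-categorical structures with no algebraicity. For these they showed that $\tau_{\rm pw}$ is the Zariski topology, which is contained in every Hausdorff semigroup topology.

Case (a) is the main minimality theorem of de la Nuez González, Ghadernezhad, Marimon and Pinsker [1, Theorem B]. Their proof, the only one I know, runs through Sections 5, 6 and 8 of [1]. It develops chains of stabilisers and the notions of rigid, dispersive and deeply dispersive elements. It then constructs universally embedded submodels by Baire category and an independence calculus, and shows that they are "sinks".

**What is new.**

1. Sections 2 and 3 give a complete proof of case (a) that uses none of this machinery and no result of [1]. The modular law is used in one line.
2. Case (b) is new, to my knowledge, and takes one extra paragraph. It covers the countable atomless Boolean algebra. It also covers the ω-categorical Hrushovski constructions, which are left open in [1, Section 9.2].
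3. Section 4 shows that the theorem fails if neither (a) nor (b) is assumed.

An appendix, not needed for Theorem 1, gives short proofs of the other three headline results of [1].

**The idea, and credit.** As in [2, Lemma 5.3] and [6], we show that the sets $\{t:c\in tM\}$ are open, and then use two embeddings whose images have small intersection. The closing limit argument is like the one in [1, Section 5.2], which follows [4].

The earlier proofs apply the Hausdorff property to two embeddings that agree on a prescribed set. Our new step is to ask only for two embeddings that can be made to agree on each relevant finite set *after a small perturbation*. This is a system of equations, so compactness reduces it to a finite problem.

## 2. Two standard tools

Write $f=_Ag$ if the maps $f$ and $g$ agree on $A$. Countable saturated structures are homogeneous, so $S$ is the pointwise closure of $G$ in $M^M$ (see [7, Chapter 4] for the basic model theory). In particular, elements of $S$ are injective and map closed sets, including $M$, onto closed sets.

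Neumann's lemma [5] says that if a group acts with all orbits infinite, then any finite set can be moved off any other. Applying it to $G_A$ acting on $M\setminus A$ gives:

**(N)** *If $A\in\mathcal F$ and $B,C\subseteq M$ are finite, then some $g\in G_A$ satisfies $gC\cap B\subseteq A$.*

We use compactness in the following form.

**(C)** *Consider countably many unknown maps $f_i$ and a system of conditions of the forms $f_i(a)=f_j(b)$ and $f_i(a)\ne f_j(b)$, where $a,b\in M$. If every finite subsystem has a solution in $S$, then so does the whole system.*

To see this, regard each $f_i(a)$ as a variable, and add the formula $\varphi(f_i(a_1),\dots,f_i(a_n))$ whenever $M\models\varphi(a_1,\dots,a_n)$. This gives a finitely satisfiable set of formulas in countably many variables. Extend it to a complete type, and use saturation to realise that type in $M$ one variable at a time.

## 3. Proof of Theorem 1

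Let $M$ and $\tau$ be as in the theorem. Given an ultrafilter on $S$, we say that something holds for *most* $t$ if it holds on a member of the ultrafilter.

**Proposition 2.** *For every $c\in M$, the set $O_c=\{t\in S:c\in tM\}$ is $\tau$-open.*

*Proof.* Suppose not. Then some ultrafilter $\mathcal U$ on $S$ contains $S\setminus O_c$ and $\tau$-converges to an element $s\in O_c$.

**Step 1.** *There are sets $T_A\in\mathcal U$, for $A\in\mathcal F$, with the following property. For any $A_1,\dots,A_n\in\mathcal F$, not necessarily distinct, and any $t_i\in T_{A_i}$, there are $g_i\in G_{A_i}$ with*
$$c\notin\operatorname{acl}(g_1t_1A_1\cup\dots\cup g_nt_nA_n).\tag{1}$$

*Case (a).* Let $E=\{e\in M:e\in tM\text{ for most }t\}$. Then $c\notin E$, and $E$ is closed because each $tM$ is closed. Put
$$T_A=\{t\in S:tM\cap A\subseteq E\}.$$
This set belongs to $\mathcal U$ because $A\setminus E$ is finite.

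Given $A_i$ and $t_i$, put $C_i=t_iA_i$ and $X_0=\operatorname{acl}\big(\bigcup_i(C_i\cap A_i)\big)$. Then $X_0\subseteq E$, so $c\notin X_0$. We build finite closed sets $X_0\subseteq X_1\subseteq\dots\subseteq X_n$, all omitting $c$.

Given $X_{i-1}$, let $Y=\operatorname{acl}(X_{i-1}\cup\{c\})$. By (N), there is $g_i\in G_{A_i}$ with
$$g_iC_i\cap Y\subseteq g_iC_i\cap A_i=C_i\cap A_i\subseteq X_{i-1}.$$
Put $X_i=\operatorname{acl}(X_{i-1}\cup g_iC_i)$. Modularity gives $X_i\cap Y=X_{i-1}$, so $c\notin X_i$. Since $X_n$ contains every $g_iC_i$, we obtain (1).

*Case (b).* By the Ryll-Nardzewski theorem, $G_A$ has finitely many orbits on the maps $A\to M$. So one orbit contains $t|_A$ for most $t$. Let $T_A$ be the set of these $t$. Given $A_i$ and $t_i$, choose $t\in\bigcap_iT_{A_i}$ with $c\notin tM$, and choose $g_i\in G_{A_i}$ with $g_it_i=_{A_i}t$. Then (1) holds because $tM$ is closed.

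**Step 2.** Call a pair $(A,C)$ *relevant* if $A\in\mathcal F$ and $C=tA$ for some $t\in T_A$. There are only countably many such pairs. *We claim that there are elements $\alpha,\beta,\alpha_{A,C},\beta_{A,C}$ of $S$ such that $\alpha(c)\ne\beta(c)$ and, for every relevant pair,*
$$\alpha_{A,C}=_A\alpha,\qquad\beta_{A,C}=_A\beta,\qquad\alpha_{A,C}=_C\beta_{A,C}.\tag{2}$$

By (C), it suffices to treat finitely many distinct relevant pairs $(A_i,C_i)$. Take the $g_i$ from Step 1. By (1), some $h\in G$ fixes every $g_iC_i$ pointwise and moves $c$. Then
$$\alpha=1,\qquad\beta=h,\qquad\alpha_{A_i,C_i}=g_i,\qquad\beta_{A_i,C_i}=hg_i$$
is a solution.

**Step 3.** Since $c\in sM$, we have $\alpha s\ne\beta s$. Choose disjoint $\tau$-open sets $P\ni\alpha s$ and $Q\ni\beta s$. Write $[f]_A=\{f'\in S:f'=_Af\}$. Multiplication is continuous at $(\alpha,s,1)$ and $(\beta,s,1)$, and $\tau\subseteq\tau_{\rm pw}$. Hence there are a $\tau$-open set $V\ni s$ and $A\in\mathcal F$ with
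$$[\alpha]_A\,V\,G_A\subseteq P,\qquad[\beta]_A\,V\,G_A\subseteq Q.\tag{3}$$

Both $V$ and $T_A$ belong to $\mathcal U$. Pick $t\in V\cap T_A$ and put $C=tA$. As $G$ is pointwise dense, we can choose $t'\in G\cap V$ with $t'=_At$. We can also choose $\alpha',\beta'\in G$ agreeing on $A\cup C$ with $\alpha_{A,C},\beta_{A,C}$ respectively.

By (2), we have $\alpha'\in[\alpha]_A$, $\beta'\in[\beta]_A$ and $\alpha't'=_A\beta't'$. Thus
$$\alpha't'G_A=\beta't'G_A.$$
By (3), this coset lies in both $P$ and $Q$, a contradiction. ∎

*Proof of Theorem 1.* Fix $A\in\mathcal F$. Consider the system
$$u=_Av,\qquad u(x)\ne v(y)\quad(x,y\notin A).$$
By (N), each finite subsystem has a solution with $u=1$ and $v\in G_A$. So (C) gives a solution $u,v\in S$. Composing both on the left with one automorphism, we may assume that they fix $A$ pointwise. Then $uM\cap vM=A$, and so $tuM\cap tvM=tA$ for all $t\in S$.

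For $s,t\in S$, the finite sets $sA$ and $tA$ have the same size. Therefore
$$\{t:tA=sA\}=\{t:sA\subseteq tA\}=\bigcap_{c\in sA}\{t:tu\in O_c\text{ and }tv\in O_c\},$$
and this set is $\tau$-open by Proposition 2.

Now let $\mathcal U$ be any ultrafilter on $S$ that $\tau$-converges to some $s$. For each $a\in M$, we have just shown that $t(a)$ lies in the finite set $s(\operatorname{acl}(a))$ for most $t$. So $t(a)$ takes a single value $p(a)$ for most $t$. Thus $\mathcal U$ converges pointwise to a map $p$, which lies in $S$.

Since $\tau\subseteq\tau_{\rm pw}$, the ultrafilter also $\tau$-converges to $p$. Since $\tau$ is Hausdorff, $p=s$. Hence the identity map $(S,\tau)\to(S,\tau_{\rm pw})$ is continuous, and $\tau=\tau_{\rm pw}$. ∎

## 4. Local finiteness alone is not enough

**Proposition 3.** *There is a countable saturated structure with locally finite algebraic closure for which $S$ has a Hausdorff semigroup topology strictly coarser than $\tau_{\rm pw}$.*

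*Proof.* Let $M$ be the $\mathbb F_2$-vector space with basis $B_*\sqcup B_0\sqcup B_1\sqcup\cdots$, where each part is countably infinite. For each $n\in\mathbb N$, add a predicate $P_n$ for the span of $B_n$.

Every finite set lies in the span of a finite set $F$ of basis vectors. Permuting the other basis vectors within their parts shows that $\operatorname{acl}(F)$ is the span of $F$. So algebraic closure is locally finite.

Any type over $F$ is realised in a countable elementary extension $N$. By elementarity, the subspaces $P_n^N$ are independent, and $B_*$ is linearly independent over their sum. Enlarge each $B_n$ to a basis of $P_n^N$, and then enlarge $B_*$ to complete a basis of $N$. Bijections between corresponding parts give an isomorphism $N\to M$ fixing $F$. So the type is realised in $M$, and $M$ is saturated.

The cosets of the subspaces $W_n=\sum_{k\ge n}P_k$ form a base for a Hausdorff topology on $M$. Let $\tau\subseteq\tau_{\rm pw}$ be the resulting product topology on $S\subseteq M^M$. Elements of $S$ are linear and map each $W_n$ into itself. Hence the identity
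$$s't'x-stx=s'(t'x-tx)+(s'-s)(tx)$$
shows that multiplication is $\tau$-continuous.

Finally, fix $a\in B_*$ and $e_n\in B_n$. Let $g_n\in G$ send $a$ to $a+e_n$ and fix the other basis vectors. Then $g_n\to1$ in $\tau$ but not in $\tau_{\rm pw}$. ∎

## Appendix. Theorems A, C and D of [1]

These proofs keep the broad strategies of [1] and shorten the constructions. A *word of degree $n$* over a monoid is an expression $w(x)=\lambda_nx\cdots\lambda_1x\lambda_0$ with coefficients in the monoid. The *Zariski topology* is generated by the sets $\{x:w(x)\ne w'(x)\}$. These sets are open in every Hausdorff semigroup topology.

### The centre and the Zariski topology

**Theorem A.** *Let $G$ be a permutation group on an infinite set, with locally finite algebraic closure and non-trivial centre. Then the Zariski topology is not Hausdorff on any monoid between $G$ and its pointwise closure.*

*Proof.* Let $w=\lambda_nx\cdots x\lambda_0$ and $w'=\eta_mx\cdots x\eta_0$ with $n>m$. We first show that $\{w\ne w'\}$ is pointwise dense.

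Fix $g_0\in G$ and a finite closed set $D_0$. Choose $z$ with $x_0:=\lambda_0z\notin D_0$, and put $y_0=\eta_0z$. For $i=0,\dots,n-1$, let $D_{i+1}=\operatorname{acl}(D_i\cup\{x_i,y_i\})$. The orbit $G_{D_i}x_i$ is infinite and $\lambda_{i+1}$ is injective, so there is $g_{i+1}\in g_iG_{D_i}$ with
$$x_{i+1}:=\lambda_{i+1}g_{i+1}x_i\notin D_{i+1}.$$
Put $y_{i+1}=\eta_{i+1}g_{i+1}y_i$ if $i<m$, and $y_{i+1}=y_i$ otherwise. Then $g_n=_{D_i}g_i$ for all $i$. Hence $w(g_n)z=x_n\notin D_n$, while $w'(g_n)z=y_m\in D_n$. This proves density.

Let $\gamma\ne1$ be central in $G$, and hence in its closure. If $w$ has degree $n$, then $w(\gamma)=\gamma^nw(1)$. So an inequation between words of equal degree that holds at $1$ also holds at $\gamma$. Every basic Zariski neighbourhood of $1$ is therefore the intersection of a pointwise dense open set and a pointwise neighbourhood of $\gamma$. It thus meets every Zariski neighbourhood of $\gamma$. ∎

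### Semigroup topologies on the group

Let $G=\operatorname{Aut}(M)$ have locally finite algebraic closure. The hypothesis of [1, Theorem C] is independent 3-amalgamation for algebraic independence. We need only the following special case, which amalgamates the types of an enumeration of $D$ over $B_1$ and of its image under $f$ over $B_2$.

**(3A)** *If $B_1,B_2,D\in\mathcal F$, $C=B_1\cap B_2$, $f\in G_C$ and $D\cap B_1=fD\cap B_2=C$, then $G_{B_1}G_D$ meets $G_{B_2}fG_D$.*

The sets $[a]=\operatorname{acl}(a)\cap Ga$ form an invariant partition of $M$ into finite classes. For a closed invariant set $\Delta\subseteq M$, let $G(\Delta)$ consist of the permutations of $\Delta$ that agree on each finite set with an element of $G$. Let $K$ be a topologically closed normal subgroup of $G(\Delta)$ that preserves each class $[a]\subseteq\Delta$. The associated *generalised pointwise topology* has as a base the left translates of the groups
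$$N_C=\{g\in G:g|_C\in K|_C\}\qquad(C\in\mathcal F,\ C\subseteq\Delta).$$

**Theorem C.** *Under (3A), every semigroup topology $\tau\subseteq\tau_{\rm pw}$ on $G$ is a generalised pointwise topology. If $G$ is transitive and $\tau$ is $T_0$, or if $G$ is primitive and $\tau$ is not indiscrete, then $\tau=\tau_{\rm pw}$.*

*Proof.* If $A_0,\dots,A_3\in\mathcal F$ and $A_i\cap A_{i+1}=C$ for $i<3$, then
$$G_C=G_{A_0}G_{A_1}G_{A_2}G_{A_3}.\tag{4}$$
Indeed, for $f\in G_C$, (N) gives $k\in G_{A_0}$ with $A_1\cap kfA_3=C$. By (3A), the set $G_{A_1}G_{A_2}$ meets $kfG_{A_3}G_{A_2}$, so $kf\in G_{A_1}G_{A_2}G_{A_3}$. The reverse inclusion is clear.

*Definition of $\Delta$ and $K$.* Translations are $\tau$-homeomorphisms, so the filter $\mathcal N$ of $\tau$-neighbourhoods of $1$ is invariant under conjugation. Define the invariant set
$$\Delta=\{a:V^{-1}a\text{ is finite for some }V\in\mathcal N\}.$$
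For $a\in\Delta$, the least set of the form $V^{-1}a$ is finite and $G_a$-invariant, so it lies in $\operatorname{acl}(a)$. By finiteness, this $V$ preserves $\operatorname{acl}(a)$ setwise. Hence, for finite $F\subseteq\Delta$, the setwise stabiliser of $\operatorname{acl}(F)$ belongs to $\mathcal N$. In particular, $\Delta$ is closed.

For finite closed $C\subseteq\Delta$, let $K_C\subseteq\operatorname{Sym}(C)$ be the least set of the form $V|_C$ with $V\in\mathcal N$. By continuity it is closed under products, so it is a group. The restriction maps between these finite groups are onto, and $gK_Cg^{-1}=K_{gC}$ for $g\in G$. Their inverse limit $K$ is therefore a closed normal subgroup of $G(\Delta)$ that preserves each class and satisfies $K|_C=K_C$. Each $N_C$ belongs to $\mathcal N$. It remains to show that the $N_C$ form a base of $\mathcal N$.

*Claim. If $F\subseteq M\setminus\Delta$ and $B\subseteq M$ are finite and $V\in\mathcal N$, then $gF\cap B=\emptyset$ for some $g\in V^{-1}$.*

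We use induction on $|F|$, the empty case being trivial. Write $F=F'\sqcup\{a\}$. Choose $W\in\mathcal N$ with $W^3\subseteq V$, and enlarge $B$ so that $B\in\mathcal F$ and $G_B\subseteq W$. Take $g_1\in W^{-1}$ with $g_1F'\cap B=\emptyset$. We are done unless $g_1a\in B$. In that case, since $g_1a\notin\Delta$, there is $g_2\in W^{-1}$ with $g_2g_1a\notin B$. By (N), there is $k\in G_B$ with $kg_1F'\cap g_2^{-1}B=\emptyset$. Then $g=g_2kg_1$ proves the claim.

Now let $U\in\mathcal N$. Choose $V\in\mathcal N$ with $V^8\subseteq U$, choose $A\in\mathcal F$ with $G_A\subseteq V$, and put $C=A\cap\Delta$. The claim, applied to $A\setminus C$ and $A$, gives $g\in V\cap N_C$ with $A\cap gA=C$. Since $gC=C$, we can apply (4) to the sets $g^iA$ and obtain
$$G_Cg^3=(G_Ag)^3G_A\subseteq V^7.$$
As $g^3|_C\in K_C\subseteq V|_C$, it follows that $N_C\subseteq G_Cg^3V\subseteq U$. This proves the first assertion.

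If $G$ is transitive, then either $\Delta=\emptyset$ and $\tau$ is indiscrete, or $\Delta=M$. In the second case, the elements of $K\le G$ all have the same neighbourhoods, so the $T_0$ axiom forces $K=1$. Primitivity also forces $K=1$, since the classes $[a]$ are then singletons. Finally, $\Delta=M$ and $K=1$ give $\tau=\tau_{\rm pw}$. ∎

### Urysohn spaces

**Theorem D.** *Let $X$ be the rational or real Urysohn space or sphere, or the rational ultrametric Urysohn space. On the monoid of isometric self-embeddings of $X$, the Zariski topology equals the topology $\tau_{\rm mp}$ of pointwise convergence in the metric. It is the coarsest Hausdorff semigroup topology, and it is strictly coarser than $\tau_{\rm pw}$.*

*Proof.* We use two standard properties. Finite partial isometries of $X$ extend to isometries. Also, $X$ contains a copy of every countable space of its kind, and in the real cases of every separable one.

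The inequality $d(s't'a,sta)\le d(t'a,ta)+d(s'ta,sta)$ shows that the Hausdorff topology $\tau_{\rm mp}$ is a semigroup topology. So it contains the Zariski topology.

For the converse, fix $a,b\in X$ and a rational $\varepsilon\in(0,1)$. Let $f(x)=\max(0,\varepsilon-d(x,b))$. In the ultrametric case, instead let $f(x)=\varepsilon$ if $d(x,b)<\varepsilon$, and $f(x)=0$ otherwise. In both cases $f$ is 1-Lipschitz. Embed $X\times(\{0\}\cup f(X))$, with the maximum metric, in $X$. The maps $x\mapsto(x,0)$ and $x\mapsto(x,f(x))$ become isometric self-embeddings $\alpha,\beta$. Thus
$$O=\{t:d(b,tX)<\varepsilon\}=\{t:\alpha t\ne\beta t\}$$
is Zariski open.

Next embed $X\times X$, with the maximum metric, in $X$ so that $(a,a)$ goes to $a$. The maps $x\mapsto(x,a)$ and $y\mapsto(a,y)$ become self-embeddings $u,v$ that fix $a$ and satisfy $d(ux,a)\le d(ux,vy)$ for all $x,y$.

The Zariski open set $Z=\{t:tu,tv\in O\}$ contains every $t$ with $ta=b$. If $t\in Z$, then some $tux$ and $tvy$ are both at distance less than $\varepsilon$ from $b$. So $d(ux,a)<2\varepsilon$, and hence $d(ta,b)<3\varepsilon$. Therefore the two topologies agree.

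Finally, let $F\ni a$ be finite and let $\delta>0$ be a sufficiently small rational. There is $a'\in X$ with $d(a,a')=\delta$ and $d(a',x)=d(a,x)$ for all $x\in F\setminus\{a\}$. Some isometry fixes $F\setminus\{a\}$ and sends $a$ to $a'$. So the stabiliser of $a$ is not a $\tau_{\rm mp}$-neighbourhood of $1$, and $\tau_{\rm mp}\subsetneq\tau_{\rm pw}$. ∎
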